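\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks

\begin{document}

\title{Submodular Maximization with Pure Differential Privacy\\ and Nearly-optimal Error in Expected Polynomial Time}
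\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider maximizing a monotone submodular function that depends on private data, subject to a cardinality or matroid constraint of rank $k$ on $n$ elements. We assume only that one record changes each function value by at most $1$. Under pure $\eps$-differential privacy, an additive error of $\Omega(k\log(n/k)/\eps)$ is unavoidable, while the error of previous efficient algorithms is at least quadratic in $k$. We close this gap up to logarithmic factors. Our algorithm is $\eps$-differentially private, runs in expected polynomial time, and achieves a $1-1/e-\eta$ approximation with additive error $(k/\eps)\,\poly(\log n,1/\eta)$. It uses the exponential mechanism to select many elements at once, and the main step is to show that the resulting distributions can be sampled efficiently.
\end{abstract}

\section{Introduction}

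Many selection tasks, such as placing facilities or summarizing data, ask for a feasible set that maximizes a monotone submodular function. The Greedy algorithm achieves a $1-1/e$ approximation for a cardinality constraint \cite{NWF78}, the continuous Greedy algorithm does so for any matroid \cite{CCPV11}, and no efficient algorithm does better \cite{NW78}. The objective $f_D$ is often computed from a dataset $D$ of personal records, and then the selected set must not reveal much about any one record.

\begin{definition}[\cite{DMNS06}]
Two datasets are neighbors if they differ in one record. An algorithm $\mathcal{A}$ is {\bf $(\eps,\delta)$-private} if $\Pr[\mathcal{A}(D)\in X]\le e^{\eps}\Pr[\mathcal{A}(D')\in X]+\delta$ for all neighbors $D,D'$ and all sets $X$ of outputs. When $\delta=0$, the privacy is called {\bf pure} and the algorithm is {\bf $\eps$-private}.
\end{definition}

Gupta \emph{et al.}~\cite{GLMRT10} introduced private submodular maximization for \emph{decomposable} objectives, which are sums of one $[0,1]$-valued submodular function per record. They showed that $\eps$-private algorithms must lose $\Omega(k\log(n/k)/\eps)$ additively, and they gave an $(\eps,\delta)$-private algorithm with error linear in $k$. Chaturvedi \emph{et al.}~\cite{CNZ21} extended the algorithm to matroids with ratio $1-1/e-\eta$. Ghazi \emph{et al.}~\cite{GKKMS24} then obtained this ratio under pure privacy, with error $O(k\log n/\eps)$ for constant $\eta$.

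Mitrovic \emph{et al.}~\cite{MBKK17} considered the general problem, in which $f_D$ only has \emph{sensitivity} $1$: we have $|f_D(S)-f_{D'}(S)|\le 1$ for all sets $S$ and all neighbors $D,D'$. An example is the number of people that $S$ covers when only a fixed quota from each community is counted. They make each of the $k$ steps of Greedy private and add up the privacy losses. This gives error $O(k^2\log n/\eps)$ under pure privacy, and error $O(k^{3/2}\log n\sqrt{\log(1/\delta)}/\eps)$ when $\delta>0$. Later work treats other constraints and models \cite{RY20,SF21,CNN23,ZM26a,ZM26b} but, to our knowledge, does not improve these exponents. Zadicario and Milo \cite{ZM26a,ZM26b} point out that a gap remains even for $\delta>0$.

The gap is computational. The exponential mechanism \cite{MT07} over all feasible sets is $\eps$-private and has error $O(k\log n/\eps)$, but running it is as hard as solving the problem almost exactly. This raises the following question.

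\begin{center}
\emph{Can an efficient algorithm have both pure privacy and error nearly linear in $k$?}
\end{center}

We show that it can, with a nearly-optimal approximation and for every matroid.

\begin{theorem}\label{thm:main}
Consider maximizing a non-negative monotone submodular function $f_D$ of sensitivity $1$ subject to a matroid of rank $k$ on $n$ elements. For any $\eps,\eta\in(0,1]$, there is an $\eps$-private algorithm that returns an independent set $S$ with
\[ \E[f_D(S)]\ \ge\ \Big(1-\frac1e-\eta\Big)\OPT-\frac{k}{\eps}\,\poly(\log n,1/\eta). \]
On every dataset, the expected running time and number of oracle queries are $\poly(n,1/\eta,\log(1/\eps))$.
\end{theorem}

We have not optimized the logarithmic factor, and our proof gives $O((\eta^{-1}\log(n/\eta))^{28})$. The running time is polynomial in expectation and not in the worst case. As usual, the privacy guarantee concerns the output and not the time taken to produce it.

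\medskip\noindent
{\bf Comparison to \cite{MBKK17,GKKMS24}.}
For constant $\eta$, Theorem~\ref{thm:main} improves the pure-privacy error of \cite{MBKK17} by a factor $\tilde\Omega(k)$, and its error has a smaller exponent than their bound for $\delta>0$. The algorithm of \cite{GKKMS24} subsamples the records and relies on the fact that adding a record can only increase marginal gains. Neither ingredient is available for general objectives. Nor does it help to start from an $(\eps,\delta)$-private algorithm. The standard conversion to pure privacy needs $\delta$ to be exponentially small in $k$, which makes the error bounds of both \cite{MBKK17} and \cite{GLMRT10} quadratic in $k$.

\subsection{Our techniques}

The value of a set has sensitivity $1$ no matter how large the set is. Thus one use of the exponential mechanism can select a whole batch of elements at the privacy cost of selecting one, and we would like to build the solution from poly-logarithmically many batches. The difficulty is to sample a batch. Its distribution is a Gibbs measure in which elements repel each other by lowering each other's marginal gains, and such measures are intractable in general.

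Our starting point is the low-adaptivity algorithm of Ene and Nguyen \cite{EN19}, which builds on \cite{BS18,KMVV13}. That algorithm measures all marginal gains on top of a common random set. Its key observation is that this may change individual gains greatly, yet it lowers the value of any solution by at most the value of the common set. Ene and Nguyen use the observation to discard elements. We use it to weaken the repulsion. We double the sampling rate in each round, and we build the common set from the batches of earlier rounds. An element's gain can fall only by a bounded amount in total. Hence, once the common set contains many batches, one more batch typically changes every gain very little. We prove that this condition makes a local Markov chain mix rapidly (Lemma~\ref{lem:gap}).

Typical behavior is not enough for pure privacy. Every history has positive probability, and we must sample correctly even after histories in which the earlier batches missed an important group of elements. We therefore define the distance of a history to be the number of elements that must be added to make it typical, and we show that this distance has an exponential tail (Lemmas~\ref{lem:cover} and~\ref{lem:tail}). The same aggregate bound shows that the missing elements change the Gibbs measure, and hence the mixing time, by a much smaller exponential factor. The algorithm finds a sparse substitute for the missing elements by exhaustive search, and uses it only to decide how long to run the chain (Lemma~\ref{lem:time}).

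\medskip\noindent
{\bf Related techniques.}
Lemma~\ref{lem:gap} combines a Bochner-type identity \cite{BCDP06,KKO13} with a sequential coupling in the style of Marton \cite{Mar86}. Conditioning on part of a sample to make a Gibbs measure tractable is also the idea of the field dynamics \cite{CFYZ21}. Our averaging over a random sampling rate resembles the potential of Filmus and Ward \cite{FW14}. The outer loop is the threshold version of continuous Greedy \cite{BV14}, run on a fixed empirical estimate of the multilinear extension as in \cite{CNZ21}.

\subsection{Preliminaries and notation}

The ground set is $V$ and $n=|V|$. We write $f(A|B)=f(A\cup B)-f(B)$, and we abbreviate $\{x\}$ to $x$, $S\cup\{x\}$ to $S+x$, and $S\setminus\{x\}$ to $S-x$. The random set $S[q]$ keeps each element of $S$ independently with probability $q$. The matroid is public and given by an independence oracle, $f=f_D$ is given by a value oracle, and $\OPT$ is the optimal value. Arithmetic on reals and elementary random draws have unit cost. We will use the following standard results.

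\begin{theorem}\label{thm:tools}
\begin{enumerate}
\item[(a)] \cite{DMNS06,MT07} Adding Laplace noise of scale $1/\eps$ to a number of sensitivity $1$ is $\eps$-private. If $\Psi$ has sensitivity $\Delta$, then sampling $R$ with probability proportional to $\rho^{|R|}e^{\Psi(R)}$ is $2\Delta$-private. Privacy losses add under adaptive composition.
\item[(b)] \cite{Hoe63} The average of $m$ independent random variables in $[0,b]$ differs from its mean by more than $t$ with probability at most $2\exp(-2mt^2/b^2)$.
\item[(c)] \cite{FMV11} If $v$ is submodular and $v(\emptyset)=0$, then $\E[v(S[q])]\ge q\,v(S)$.
\item[(d)] \cite{Lov83,Sch00} If $g$ is monotone submodular, $g(\emptyset)=0$, and $\tau>0$, then the \emph{truncation} $S\mapsto\min_{A\subseteq S}(g(A)+\tau|S\setminus A|)$ is monotone submodular, has marginal gains at most $\tau$, and can be evaluated in polynomial time.
\item[(e)] \cite{CVZ10} Given a convex combination $z$ of independent sets, swap rounding finds an independent set $S$ in polynomial time without querying $f$. For monotone submodular $f$, $\E[f(S)]$ is at least the expected value of a set that contains each $x$ independently with probability $z_x$.
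\item[(f)] \cite{LP17} A lazy reversible chain with stationary distribution $\pi$ and spectral gap $\gamma$, started at $R_0$, is within total variation distance $\zeta$ of $\pi$ after $\gamma^{-1}\ln(1/(\zeta\pi(R_0)))$ steps.
\end{enumerate}
\end{theorem}

If a random set $A$ contains each $x$ independently with probability $p_x$, then $\E[w(A)]$ is multilinear in $p$ for any set function $w$, and
\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial p_x}\E[w(A)]=\E[w(A+x)-w(A-x)].
\end{equation}

It suffices to prove the ratio $1-1/e-O(\eta)$, so we assume that $1/\eta\ge10$ is an integer. We delete all loops of the matroid. We then give every element a \emph{twin} that is parallel to it, and we let $f(S)$ depend only on which pairs of twins $S$ meets. As a result, every independent set is disjoint from some optimal solution. Finally, we add loops with zero marginal gain until $n$ exceeds $1/\eta$ and a large absolute constant. For a sufficiently large absolute constant $c_0$, let
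\begin{gather*}
a=31\ln n,\qquad \xi=ne^{-a}=n^{-30},\qquad b=2a/\eta,\qquad L=\lceil c_0b\rceil,\\
m=L^4,\qquad K=L^6,\qquad \theta=L^{-6},\qquad \sigma_0=L^{-9}.
\end{gather*}
Note that $b\ge620\ln n$, $L\le n^2$, and $\xi\le L^{-15}$. We call a function $v$ \emph{$b$-bounded} if it is monotone and submodular, $v(\emptyset)=0$, and all of its marginal gains are at most $b$.

\section{Private Sampling Algorithm}

Algorithm~\ref{alg:extract} takes a $b$-bounded function and privately extracts a set whose average gain per element is close to $b$. It uses two constructions.

The first is the score of a batch. With $s$ uniform in $[0,1]$, let
\[ \Psi_v(R)=\frac2\theta\,\E[v(R[s\theta])], \]
and let $\pi_{v,\rho}(R)$ be the distribution on subsets of $V$ proportional to $\rho^{|R|}e^{\Psi_v(R)}$. For $x\notin R$, let
\begin{equation}\label{eq:psi}
\psi_x(R)=\Psi_v(R+x)-\Psi_v(R)=\int_0^1 2s\,\E[v(x|R[s\theta])]\,ds.
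\end{equation}
By submodularity and Theorem~\ref{thm:tools}(c),
\begin{equation}\label{eq:psibounds}
\E[v(x|R[\theta])]\le\psi_x(R)\le v(x),\qquad v(R)\le\Psi_v(R)\le b|R|.
\end{equation}

The second is the common set. We identify a list of batches $R_1,\dots,R_K$ with the set of pairs $Y=\{(x,i):x\in R_i\}$. Choose $\sigma\in[0,\sigma_0]$ and $I\in[K]$ uniformly and independently, and keep each pair $(x,i)\in Y$ independently with probability
\[ p_i=\sigma+\theta\cdot\mathbf{1}[i=I]. \]
Let $C(Y)$ be the set of elements that occur in a kept pair, and let $v_Y(S)=\E[v(S|C(Y))]$. The function $v_Y$ is again $b$-bounded. Note that $p_i\le2\theta$ and $\E[p_i]=\sigma_0/2+\theta/K\le\sigma_0$.

\begin{algorithm}[h]
\caption{\textsc{Extract}$(v)$. The input is a $b$-bounded function $v$.}
\label{alg:extract}
\begin{algorithmic}[1]
\State $T=\lceil\log_2(ne^a)\rceil$, $v_0=v$
\For{$t=0,\dots,T$}
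  \State $\rho_t=2^{t-T}e^{a-b}$
  \State Let $\hat\Psi_t$ be an empirical estimate of $\Psi_{v_t}$ \label{line:estimate}
  \State Sample $K$ independent batches, each with probability $\hat\pi_t(R)\propto\rho_t^{|R|}e^{\hat\Psi_t(R)}$ \label{line:sample}
  \State Let $Y_t$ be the list of these batches and let $v_{t+1}=(v_t)_{Y_t}$
\EndFor
\State Choose $t\in\{0,\dots,T\}$ and $s\in[0,1]$ uniformly, and let $R$ be the first batch of $Y_t$
\State \Return $U=R[s\theta]$
\end{algorithmic}
\end{algorithm}

There are $T+1\le L$ rounds. The functions $v_t$ are never evaluated exactly. We have $v_t(S)=\E[v(S|C_{<t})]$, where $C_{<t}$ is the union of independent copies of $C(Y_0),\dots,C(Y_{t-1})$. On line~\ref{line:estimate}, we draw independent pairs $(C,W)$ distributed as $(C_{<t},V[s\theta])$, and we let $\hat\Psi_t(R)$ be the average of $\frac2\theta v(R\cap W|C)$ over these pairs. Let $\err_t=\max_R|\hat\Psi_t(R)-\Psi_{v_t}(R)|$. Each term lies in $[0,2nb/\theta]$. By Theorem~\ref{thm:tools}(b) and a union bound over all $R$, $\poly(n,\log(1/\zeta))$ pairs ensure that, given any history,
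\begin{equation}\label{eq:err}
\E[\err_t]\le\xi,\qquad\Pr[\err_t>1]\le\zeta.
\end{equation}
The parameter $\zeta$ is chosen in Lemma~\ref{lem:time}.

\subsection{The analysis of Algorithm~\ref{alg:extract}}

We first assume that line~\ref{line:sample} samples exactly. Privacy holds because there are few batches.

\begin{lemma}\label{lem:privacy}
If $v$ has sensitivity $\Delta$, then Algorithm~\ref{alg:extract} is $8L^{13}\Delta$-private.
\end{lemma}
\begin{proof}
The pairs $(C,W)$ depend only on earlier batches and on coins that are independent of the data. Given these pairs, $\hat\Psi_t$ has sensitivity $4\Delta/\theta$. Each of the at most $LK$ batches is therefore $(8\Delta/\theta)$-private, and $LK/\theta=L^{13}$.
\end{proof}

Next we show that the output is dense, and that it is large whenever some set is very dense. The second statement is where we charge the loss to the common set, as in \cite{EN19}.

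\begin{lemma}\label{lem:utility}
The output $U$ satisfies
\[ \E[v(U)]\ge(b-2a)\E|U|-\xi\qquad\text{and}\qquad\max_{A\subseteq V}\big(v(A)-(b-a)|A|\big)\le2L^8\,\E|U|+3\xi. \]
\end{lemma}
\begin{proof}
Let $R_t$ be the first batch of round $t$, and condition on everything that precedes it. Let $N_t$ be the normalizing constant of $\hat\pi_t$. The entropy of $\hat\pi_t$ is at most its cross-entropy against the product distribution with odds $e^{-a}$, which is at most $a\E|R_t|+\xi$. Since $\ln\rho_t\le a-b$,
\begin{equation}\label{eq:free}
\ln N_t=\E\big[\hat\Psi_t(R_t)+|R_t|\ln\rho_t\big]+\text{entropy}(\hat\pi_t)\le\E[\hat\Psi_t(R_t)]-(b-2a)\E|R_t|+\xi.
\end{equation}
The empty set shows that $N_t\ge1$. Removing the conditioning and using \eqref{eq:err}, we get $\E[\Psi_{v_t}(R_t)]\ge(b-2a)\E|R_t|-2\xi$. Given that round $t$ is chosen for the output, we have $\E[v(U)]\ge\E[v_t(U)]=\frac\theta2\E[\Psi_{v_t}(R_t)]$ and $\E|U|=\frac\theta2\E|R_t|$. This proves the first inequality.

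Now fix a set $A$. Since $\rho_T=e^{a-b}$, we have $\ln N_T\ge\hat\Psi_T(A)-(b-a)|A|$. Combining this with \eqref{eq:free}, \eqref{eq:psibounds}, and \eqref{eq:err} gives
\[ \E[v_T(A)]-(b-a)|A|\le2a\,\E|R_T|+3\xi. \]
For every set $C$, we have $v(A|C)\ge v(A)-v(C)\ge v(A)-b|C|$. Moreover, $\E|C(Y_t)|\le K\sigma_0\E|R_t|\le\E|R_t|$. Therefore
\[ v(A)-(b-a)|A|\le b\sum_{t=0}^T\E|R_t|+3\xi=b\,(T+1)\,\frac2\theta\,\E|U|+3\xi\le2L^8\,\E|U|+3\xi.\qedhere \]
\end{proof}

\subsection{The running time of Algorithm~\ref{alg:extract}}

We measure the repulsion in $\pi_{v,\rho}$ by
\[ \drop(v,\rho)=\max_{y\in V}\E[v(y)-v(y|Q)], \]
where $Q$ contains each $x$ independently with probability $\theta\min\{1,2\rho e^{v(x)}\}$. Raising these probabilities can only increase the expectation. We first show that a small drop implies a Poincar\'e inequality. For a function $h$ on sets and $x\notin R$, let $D_xh(R)=h(R+x)-h(R)$.

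\begin{lemma}\label{lem:gap}
Let $v$ be $b$-bounded with $\drop(v,\rho)\le1/16$, and let $\pi=\pi_{v,\rho}$. For every $h$,
\[ \mathrm{Var}_\pi(h)\le2\cE,\qquad\text{where}\quad\cE=\sum_x\sum_{R\not\ni x}\pi(R+x)\,(D_xh(R))^2. \]
\end{lemma}
\begin{proof}
Let $\lambda_x=\rho e^{v(x)}$ and $r_x(R)=\pi(R+x)/\pi(R)=\rho e^{\psi_x(R)}\le\lambda_x$. The generator
\[ \cL h(R)=\sum_{x\notin R}r_x(R)D_xh(R)-\sum_{x\in R}D_xh(R-x) \]
is irreducible and reversible for $\pi$, and its Dirichlet form is $\cE$. Thus it suffices to show that $\gamma\ge1/2$ whenever $\cL h=-\gamma h$ for a non-constant $h$. Fix such an $h$, write $h_y=D_yh$, and define
\[ \cH=\sum_y\sum_{x\ne y}\sum_{R\not\ni x,y}\pi(R+x+y)(D_xh_y(R))^2,\qquad d_y(R)=v(y)-\E[v(y|R[\theta])]. \]
The function $d_y$ is non-decreasing, and adding one element raises it by at most $\theta b$. Claim~\ref{clm:bochner} bounds $\gamma$ in terms of a weighted average of $d_y$, and Claim~\ref{clm:coupling} compares that average with the drop.

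\begin{claim}\label{clm:bochner}
We have $\gamma\cE\ge\cE+(1-4\theta b)\cH-8\sum_y\sum_{R\not\ni y}\pi(R+y)h_y(R)^2d_y(R)$.
\end{claim}
\begin{proof}
Let $\cL^y$ be the analogous generator for the weights $R\mapsto\pi(R+y)$ on subsets of $V-y$. Subtracting $\cL h(R+y)$ from $\cL h(R)$ gives, for $y\notin R$,
\[ \gamma h_y(R)=(1+r_y(R))h_y(R)-\cL^yh_y(R)+\sum_{x\notin R+y}\big(r_x(R)-r_x(R+y)\big)h_x(R). \]
Multiply by $\pi(R+y)h_y(R)$ and sum over $y$ and $R$. The first term contributes at least $\cE$. The second contributes $\cH$, by the reversibility of $\cL^y$. Hence
\begin{equation}\label{eq:bochner}
\gamma\cE\ge\cE+\cH+\sum_y\sum_{x\ne y}\sum_{R\not\ni x,y}\pi(R+x+y)\big(e^{\phi_{xy}(R)}-1\big)h_x(R)h_y(R),
\end{equation}
where $\phi_{xy}(R)=\psi_x(R)-\psi_x(R+y)=\psi_y(R)-\psi_y(R+x)$. By \eqref{eq:psi},
\[ \phi_{xy}(R)=\int_0^12s^2\theta\,\E\big[v(y|R[s\theta])-v(y|R[s\theta]+x)\big]\,ds\in[0,\theta b]. \]
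In particular, $0\le e^{\phi_{xy}}-1\le2\phi_{xy}$. We apply $h_xh_y\ge-(h_x^2+h_y^2)/2$, the symmetry between $x$ and $y$, and $h_y(R)^2\le2h_y(R+x)^2+2(D_xh_y(R))^2$. After renaming $R+x$ as $R$, the last sum in \eqref{eq:bochner} is at least
\[ -4\theta b\,\cH-4\sum_y\sum_{R\not\ni y}\pi(R+y)h_y(R)^2\sum_{x\in R}\phi_{xy}(R-x). \]
Finally, let $\kappa(q)=v(y)-\E[v(y|R[q])]$, which is non-decreasing with $\kappa(0)=0$. By \eqref{eq:deriv},
\[ \sum_{x\in R}\phi_{xy}(R-x)=\int_0^12s^2\theta\,\kappa'(s\theta)\,ds\le2\kappa(\theta)=2d_y(R).\qedhere \]
\end{proof}

\begin{claim}\label{clm:coupling}
We have $\sum_y\sum_{R\not\ni y}\pi(R+y)h_y(R)^2d_y(R)\le\cE/16+2\theta b\,\cH$.
\end{claim}
\begin{proof}
Fix $y$. Let $\mu(R)=\pi(R+y)h_y(R)^2$ for $R\subseteq V-y$, and let $|\mu|$ be its total mass, which we may assume is positive. Draw $R$ from $\mu/|\mu|$, and let $q_x$ be the probability that $x\in R$ given all other coordinates. Let $\bar Q$ contain each $x\in V-y$ independently with probability $\min\{1,2\lambda_x\}$.

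We couple $R$ and $\bar Q$ by revealing the coordinates in order, using one shared uniform variable for each. The probability that $x\in R$ given the earlier coordinates is a conditional expectation of $q_x$. By Jensen's inequality, $\Pr[x\in R\setminus\bar Q]\le\E[(q_x-2\lambda_x)^+]$. Furthermore,
\begin{align*}
|\mu|\cdot\E[(q_x-2\lambda_x)^+]&\le\sum_{R\not\ni x,y}\big(\mu(R+x)-2\lambda_x\mu(R)\big)^+\\
&\le\sum_{R\not\ni x,y}\pi(R+x+y)\big(h_y(R+x)^2-2h_y(R)^2\big)^+\\
&\le2\sum_{R\not\ni x,y}\pi(R+x+y)(D_xh_y(R))^2.
\end{align*}
The second inequality uses $r_x(R+y)\le\lambda_x$. We also have $d_y(R)\le d_y(\bar Q)+\theta b\,|R\setminus\bar Q|$ and $\E[d_y(\bar Q)]\le\drop(v,\rho)\le1/16$. The claim follows by taking expectations, multiplying by $|\mu|$, and summing over $y$.
\end{proof}

The two claims give $\gamma\cE\ge\cE/2+(1-20\theta b)\cH\ge\cE/2$. Since $\cE>0$, the lemma follows.
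\end{proof}

We now show that the batches of one round typically make the drop small in the next round. For a fixed $b$-bounded $v$ and a fixed $\rho$, call $Y\subseteq V\times[K]$ \emph{good} if $\drop(v_Y,16\rho)\le1/100$. The next lemma assumes only a lower bound on the odds of each pair. This will let us apply it to distributions other than the true one.

\begin{lemma}\label{lem:cover}
Let $\nu$ be a distribution on the sets $Y=(R_1,\dots,R_K)$ such that
\[ \nu(Y+(x,i))\ge\tfrac1{15}\,\rho e^{\psi_x(R_i)}\,\nu(Y)\qquad\text{whenever }(x,i)\notin Y. \]
Then $Y\sim\nu$ is good with probability at least $1/2$.
\end{lemma}
\begin{proof}
The drop is a sum of effects of elements that might be sampled. We convert it into a sum over the pairs that were sampled, and the latter sum telescopes. The probabilities in the definition of the drop depend on $Y$, so we first replace them by estimates that depend on only a few batches.

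Let $\alpha_{x,i}=\E[v(x|(R_i-x)[\theta])]\in[0,b]$, and let $\bar\alpha_x$ be the average over $i\in[K]$. The set $C(Y)$ can be coupled to contain $R_I[\theta]$, and thus $v_Y(x)\le\bar\alpha_x$. Draw a sequence $\mathcal I$ of $m$ uniform indices from $[K]$, independently of each other and of $Y$. We call the indices outside $\mathcal I$ \emph{hidden}. Let $\hat\alpha_x$ be the average of $\alpha_{x,i}$ over $\mathcal I$, and let $\cG$ be the event that $|\hat\alpha_x-\bar\alpha_x|\le1$ for all $x$. By Theorem~\ref{thm:tools}(b), $\Pr[\neg\cG]\le2n\exp(-2m/b^2)\le e^{-2L^2}$. Define
\[ q_x=\theta\min\{1,32\rho e^{\hat\alpha_x+1}\}. \]
Given $\mathcal I$, the vector $q$ does not depend on the batches with hidden indices. For $t\in[0,1]$, let $Q_t$ contain each $x$ independently with probability $tq_x$.

Fix $y\in V$ and let $w(S)=v(y|S)$, which is non-increasing with values in $[0,b]$. Let
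\[ d=d(Y,\mathcal I)=\E\big[w(C(Y))-w(C(Y)\cup Q_1)\ \big|\ Y,\mathcal I\big]\in[0,b]. \]
On $\cG$, the largest value of $d$ over all $y$ is an upper bound on $\drop(v_Y,16\rho)$. Let $\nu'$ be the joint distribution of $(Y,\mathcal I)$ reweighted by $e^{bd}$.

\begin{claim}\label{clm:tilted}
We have $\E_{\nu'}[d]\le1/200$.
\end{claim}
\begin{proof}
Let $i$ be hidden. Adding or removing $(x,i)$ leaves $q$ unchanged, so it changes $d$ by at most $b\E[p_i]\le b\sigma_0\le1/b$. The reweighting therefore changes the odds of $(x,i)$ by a factor of at most $e$. Let $P_{x,i}$ be the probability under $\nu'$ that $(x,i)\in Y$, given $\mathcal I$ and all other coordinates of $Y$. The hypothesis and \eqref{eq:psibounds} give $P_{x,i}=\Omega(\min\{1,\rho e^{\alpha_{x,i}}\})$. All implied constants in this proof are independent of $c_0$.

Since $\alpha_{x,i}\in[0,b]$, at least $K/b$ indices satisfy $\alpha_{x,i}\ge\bar\alpha_x-1$. At least $K/b-m\ge K/(2b)$ of them are hidden. On $\cG$, each of these has $\alpha_{x,i}\ge\hat\alpha_x-2$, and hence
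\begin{equation}\label{eq:dominate}
q_x\le O\Big(\frac{\theta b}{K}\Big)\sum_{i\text{ hidden}}P_{x,i}.
\end{equation}

With $q$ held fixed and $t$ uniform in $[0,1]$, define for any set of pairs $Y'$
\[ \omega_x(Y')=\E\big[w(C(Y')\cup Q_t)-w((C(Y')\cup Q_t)+x)\big]\ge0, \]
and let $\omega_{x,i}=\omega_x(Y-(x,i))$. We need three facts about these quantities.

First, $d\le2\sum_xq_x\omega_x(Y)$. This follows by differentiating in $t$ using \eqref{eq:deriv}, since $x\notin Q_t$ with probability at least $1/2$.

Second, $\omega_x(Y)\le\omega_{x,i}$. Indeed, if $(x,i)$ is a kept pair of $Y$, then the difference in the definition of $\omega_x(Y)$ is zero. Otherwise $C(Y)=C(Y-(x,i))$.

Third, let $W(\sigma)$ be the expectation of $w(C(Y)\cup Q_t)$ given $\sigma$. Applying \eqref{eq:deriv} to the pairs of $Y$ gives
\[ \sum_{(x,i)\in Y}\omega_{x,i}=\frac1{\sigma_0}\int_0^{\sigma_0}-W'(\sigma)\,d\sigma\le\frac b{\sigma_0}. \]

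For hidden $i$, the value $\omega_{x,i}$ does not depend on whether $(x,i)\in Y$. Thus, given $\mathcal I$, the variables $P_{x,i}\,\omega_{x,i}$ and $\mathbf 1[(x,i)\in Y]\,\omega_{x,i}$ have the same expectation under $\nu'$. Combining this with \eqref{eq:dominate} and the three facts,
\[ \E_{\nu'}[d]\le O\Big(\frac{\theta b}K\Big)\cdot\frac b{\sigma_0}+b\,\nu'(\neg\cG)\le O\Big(\frac{b^2}{L^3}\Big)+b\,e^{b^2}e^{-2L^2}\le\frac1{200}.\qedhere \]
\end{proof}

The function $z\mapsto\ln\E[e^{zd}]$ is convex, it vanishes at $0$, and its derivative at $b$ is $\E_{\nu'}[d]$. Hence $\E[e^{bd}]\le e^{b/200}$, and Markov's inequality gives $\Pr[d>1/100]\le e^{-b/200}\le n^{-3}$. A union bound over $y$ and $\neg\cG$ completes the proof.
\end{proof}

Let $\dist(Y)$ be the minimum size of a set $Z$ of pairs such that $Y\cup Z$ is good. This is finite, since Lemma~\ref{lem:cover} applied to the point mass on $V\times[K]$ shows that $V\times[K]$ is good. One more reweighting turns the constant probability in Lemma~\ref{lem:cover} into an exponential tail.

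\begin{lemma}\label{lem:tail}
Condition on any history up to line~\ref{line:sample} of round $t$ in which $\err_t\le1$. Define $\dist$ with respect to $v_t$ and $\rho_t$. Then $\E[2^{\dist(Y_t)}]\le2$.
\end{lemma}
\begin{proof}
Let $\mu$ be the distribution of $Y_t$. Under $\mu$, the odds of $(x,i)$ are at least $e^{-2}\rho_te^{\psi_x(R_i)}$. Let $\nu(Y)\propto\mu(Y)2^{\dist(Y)}$. Adding a pair lowers $\dist$ by at most $1$, and $2e^2<15$, so Lemma~\ref{lem:cover} applies to $\nu$. Good sets have distance $0$, and therefore
\[ \frac12\le\nu(\text{good})=\frac{\mu(\text{good})}{\E_\mu[2^{\dist}]}\le\frac1{\E_\mu[2^{\dist}]}.\qedhere \]
\end{proof}

It remains to sample in time $2^{\dist}\poly(n)$. Searching for $Z$ itself would take time about $n^{\dist}$, which is too slow. We search for a sparse substitute.

\begin{lemma}\label{lem:time}
For any $\zeta_0>0$, Algorithm~\ref{alg:extract} can be simulated within total variation distance $\zeta_0$ using $\poly(n,\log(1/\zeta_0))$ expected time and evaluations of $v$.
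\end{lemma}
\begin{proof}
Consider round $t+1$, and write $Y=Y_t$ and $\rho=\rho_t$, so that $\rho_{t+1}=2\rho$. A \emph{repair} is a list $\cZ=(Z_1,\dots,Z_m)$ of sets of pairs, and its size is $\|\cZ\|=\sum_l|Z_l|$. It defines a random set $C'$ as follows. Choose $l\in[m]$ uniformly and keep each $(x,i)\in Z_l$ independently with probability $p_i/(2\theta)$, using the same $\sigma$ and $I$ as for $C(Y)$. Let $C'$ be the set of elements in kept pairs, and let
\[ v^{\cZ}(S)=\E[v_t(S\,|\,C(Y)\cup C')]. \]
This function is $b$-bounded.

\begin{claim}\label{clm:sparse}
Some repair has $\|\cZ\|\le4\,\dist(Y)/L^2$ and $\drop(v^{\cZ},8\rho)\le1/50$.
\end{claim}
\begin{proof}
Let $Z$ attain $\dist(Y)$, so $Z\cap Y=\emptyset$, and let $u=(v_t)_{Y\cup Z}$. Take $Z_1,\dots,Z_m$ to be independent copies of $Z[2\theta]$. The expected size is $2\theta m|Z|=2|Z|/L^2$, so the size bound holds with probability at least $1/2$.

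The function $v^{\cZ}$ is an average of $m$ independent $b$-bounded functions, each with expectation $u$. Let $Q$ be the random set in the definition of $\drop(u,16\rho)$. Consider the $2n$ numbers $v^{\cZ}(y)$ and $\E_Q[v^{\cZ}(y)-v^{\cZ}(y|Q)]$. By Theorem~\ref{thm:tools}(b), with probability more than $1/2$, all of them are within $1/100$ of the corresponding numbers for $u$. In that case $16\rho e^{v^{\cZ}(x)}\le32\rho e^{u(x)}$ for every $x$, and so $\drop(v^{\cZ},8\rho)\le\drop(u,16\rho)+1/100\le1/50$.
\end{proof}

\begin{claim}\label{clm:mix}
Suppose that $\drop(v^{\cZ},2\rho)\le1/16$ and $\err_{t+1}\le1$. Then $e^{2\|\cZ\|}\poly(n,\log(1/\zeta))$ steps of the lazy Metropolis chain, started at $\emptyset$, sample $\hat\pi_{t+1}$ within total variation distance $\zeta$.
\end{claim}
\begin{proof}
For all sets $S,C,C'$, we have
\[ v_t(S|C)-v_t(S|C\cup C')=v_t(C'|C)-v_t(C'|C\cup S)\in[0,b|C'|]. \]
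Since $\E|C'|\le\|\cZ\|\sigma_0/(2m\theta)$, the scores $\Psi_{v_{t+1}}$ and $\Psi_{v^{\cZ}}$ differ by at most $b\sigma_0\|\cZ\|/(m\theta^2)\le\|\cZ\|$. Thus the unnormalized weights of $\hat\pi_{t+1}$ and $\pi_{v^{\cZ},2\rho}$ are within a factor $e^{\|\cZ\|+1}$ of each other.

We now use the perturbation argument of \cite{HS87}. The variance is $\min_c\E[(h-c)^2]$, so both sides of the inequality in Lemma~\ref{lem:gap}, multiplied by the normalizing constant, are monotone in the weights. Hence $\hat\pi_{t+1}$ satisfies that inequality with $2e^{2\|\cZ\|+2}$ in place of $2$.

The chain picks a uniform $x$ and flips it with probability $\frac12\min\{1,\hat\pi_{t+1}(R\triangle x)/\hat\pi_{t+1}(R)\}$. Its Dirichlet form is that of Lemma~\ref{lem:gap}, with $\frac1{2n}\min\{\hat\pi_{t+1}(R),\hat\pi_{t+1}(R+x)\}$ in place of $\pi(R+x)$. All odds $\hat\pi_{t+1}(R+x)/\hat\pi_{t+1}(R)$ are at most $2\rho e^{b+2}\le e^2n^{31}$. Therefore the spectral gap is at least $e^{-2\|\cZ\|}/\poly(n)$, and $\ln(1/\hat\pi_{t+1}(\emptyset))\le\poly(n)$. The claim follows from Theorem~\ref{thm:tools}(f).
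\end{proof}

We test a repair by sampling. We estimate each $v^{\cZ}(x)$ within $1/200$ by a number $\tilde v_x$. We then estimate the drop within $1/200$, using the probabilities $\theta\min\{1,8\rho e^{\tilde v_x}\}$, and we accept if the estimate is at most $1/25$. If the estimates are accurate, the test accepts whenever $\drop(v^{\cZ},8\rho)\le1/50$, and it accepts only if $\drop(v^{\cZ},2\rho)\le1/16$. There are $2^{nKm}$ repairs. Thus $\poly(n,\log(1/\zeta))$ samples per test make all tests of the round accurate, except with probability $\zeta$.

The simulation tests repairs in order of increasing size until one is accepted; if none is, it uses the largest. Let $z$ be the size of this repair. For each batch, the simulation runs the chain for the number of steps in Claim~\ref{clm:mix}. In round $0$ no search is needed: $\rho_0e^b\le1/n$ gives $\drop(v_0,\rho_0)\le2\theta b\le1/16$, and the proof of Claim~\ref{clm:mix} applies with $z=0$.

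Couple the simulation with the exact algorithm. Say that the run fails if some $\err_t$ exceeds $1$, some test is inaccurate, or some batch differs between the two. This has probability $O(LK\zeta)$. At most $(nKm+1)^z\le e^{Lz}$ repairs have size at most $z$. If the run does not fail, Claim~\ref{clm:sparse} bounds the time for round $t+1$ by
\[ e^{(L+2)z}\,\poly(n,\log(1/\zeta))\le2^{\dist(Y_t)}\,\poly(n,\log(1/\zeta)), \]
whose expectation is polynomial by Lemma~\ref{lem:tail}. Since $z\le nKm$, every run takes time at most $e^{\poly(n)}\poly(\log(1/\zeta))$. We can therefore choose $\log(1/\zeta)=\poly(n,\log(1/\zeta_0))$ so that the failure probability is at most $\zeta_0$ and failing runs contribute at most $1$ to the expected time.
\end{proof}

\section{Submodular Maximization Algorithm}

Algorithm~\ref{alg:main} builds one independent set in each of $1/\eta$ phases. Let $M=\max_xf(x)\le\OPT$, and let
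\[ G(S_1,\dots,S_{1/\eta})=\E\big[f(S_1[\eta]\cup\dots\cup S_{1/\eta}[\eta])\big], \]
where the subsets are drawn independently and omitted arguments are empty. We estimate $G$ by drawing tuples $(W_1,\dots,W_{1/\eta})$ of independent copies of $V[\eta]$, and letting $\hat G$ be the average of $f(\bigcup_i(S_i\cap W_i))$. The function $\hat G$ has sensitivity $1$, and it is monotone and submodular in each argument. Since $f\le nM$, Theorem~\ref{thm:tools}(b) and a union bound show that $\poly(n)$ tuples give $\E[\max|\hat G-G|]\le\eta^2M$.

\begin{algorithm}[h]
\caption{The input is a monotone submodular function $f$ of sensitivity $1$, a matroid of rank $k$, and parameters $\eps$ and $\eta$.}
\label{alg:main}
\begin{algorithmic}[1]
\State $M_0=16L^{28}k/\eps$, $\hat M=\max\{M_0,\ M+M_0+\mathrm{Lap}(4/\eps)\}$ \label{line:laplace}
\State Let $J$ be the least integer with $(1-\eta)^J\le\eta^2/k$, and let $\tau_j=(1-\eta)^{j-1}\hat M$
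\State Draw the estimate $\hat G$
\For{$i=1,\dots,1/\eta$} \Comment{Phase $i$}
  \State $g(S)=\hat G(B_1,\dots,B_{i-1},S)-\hat G(B_1,\dots,B_{i-1})$, $B=\emptyset$
  \For{$j=1,\dots,J$} \Comment{Stage $j$}
    \For{$L^{10}$ iterations}
      \State Let $u$ be the truncation of $g(\cdot|B)$ at $\tau_j$, and let $r(S)=\mathrm{rank}(B\cup S)-|B|$
      \State $U=\textsc{Extract}\big(\frac b2(u/\tau_j+r)\big)$ \label{line:call}
      \State Let $U'\subseteq U\setminus B$ be maximal such that $B\cup U'$ is independent
      \State $B\gets B\cup U'$
    \EndFor
  \EndFor
  \State $B_i=B$
\EndFor
\State Let $S$ be the result of swap rounding on $\eta\sum_i\mathbf 1_{B_i}$
\State With probability $\eta$, replace $S$ by $V[1/2]$, or by $\emptyset$ if that set is dependent \label{line:mix}
\State \Return $S$
\end{algorithmic}
\end{algorithm}

By Theorem~\ref{thm:tools}(d), the function on line~\ref{line:call} is always $b$-bounded and can be evaluated in polynomial time. An element has gain close to $b$ under this function only if it both increases the rank and has truncated gain close to $\tau_j$. We have $J+1\le L$ and $1/\eta\le L$, so there are at most $L^{12}$ calls to \textsc{Extract}. We simulate each call using Lemma~\ref{lem:time} with $\zeta_0=\eps\eta2^{-n}/(16L^{12})$.

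\subsection{The analysis of Algorithm~\ref{alg:main}}

We begin with privacy. Line~\ref{line:mix} is the standard device for absorbing an exponentially small sampling error.

\begin{lemma}\label{lem:mainprivacy}
Algorithm~\ref{alg:main} is $\eps$-private and runs in expected time $\poly(n,\log(1/\eps))$.
\end{lemma}
\begin{proof}
The running time follows from Lemma~\ref{lem:time}. Suppose first that the calls are exact. Line~\ref{line:laplace} is $(\eps/4)$-private. The function $g(\cdot|B)$ has sensitivity $2$, and so does its truncation. Hence the input on line~\ref{line:call} has sensitivity $b/\tau_j\le bk/(\eta^2M_0)\le L^3k/M_0$. By Lemma~\ref{lem:privacy}, the total privacy loss of the calls is at most $L^{12}\cdot8L^{13}\cdot L^3k/M_0=\eps/2$.

Simulating the calls changes the probability of each output by at most $\eps\eta2^{-n}/16$. Because of line~\ref{line:mix}, every independent set has probability at least $\eta2^{-n}$, and no other set is ever returned. Thus each probability changes by a factor in $[1-\eps/16,1+\eps/16]$, which adds at most $\eps/4$ to the privacy loss.
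\end{proof}

For the approximation we may assume that the calls are exact, since this changes the expected value by at most $\eta\,\OPT$. We show that each phase has the usual Greedy guarantee. Lemma~\ref{lem:utility} does not bound individual gains, so we track the aggregate amount by which feasible sets exceed the threshold.

\begin{lemma}\label{lem:phase}
Consider a phase, and condition on a history with $\hat M\ge M$. Let $B$ be the set built in the phase. Let $O$ be any independent set disjoint from $B$, possibly depending on $B$. Then
\[ \E[g(B)]\ge(1-3\eta)\,\E[g(O|B)]-3\eta^2\hat M. \]
\end{lemma}
\begin{proof}
Call a set $A$ \emph{feasible} for an independent set $B$ if $A\cap B=\emptyset$ and $A\cup B$ is independent. Let $\exc(B,\tau)\ge0$ be the maximum of $g(A|B)-\tau|A|$ over feasible $A$. This quantity does not increase as $B$ grows.

\begin{claim}\label{clm:call}
Given the state $B$ at the start of an iteration of stage $j$, we have
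\begin{align}
\E[g(U'|B)]&\ge(1-2\eta)\tau_j\E|U|-\xi\tau_j,\label{eq:gain}\\
\exc(B,\tau_{j+1})&\le\exc(B,\tau_j)+\tau_j\big(2L^8\E|U|+3\xi\big).\label{eq:exc}
\end{align}
\end{claim}
\begin{proof}
Write $\tau=\tau_j$, and recall that $a=\eta b/2$ and $b\ge2$. Since $r(U)=|U'|$, the first part of Lemma~\ref{lem:utility} gives $\E[u(U)+\tau|U'|]\ge(2-2\eta)\tau\E|U|-\xi\tau$. We also have $g(U'|B)\ge u(U')\ge u(U)-\tau(|U|-|U'|)$. This proves \eqref{eq:gain}.

Let $A$ be feasible, so that $r(A)=|A|$. The second part of Lemma~\ref{lem:utility} gives $u(A)-(1-\eta)\tau|A|\le\tau(2L^8\E|U|+3\xi)$. Let $A'\subseteq A$ attain the minimum that defines $u(A)$. Since $A\setminus A'$ is feasible,
\[ g(A|B)\le g(A'|B)+g(A\setminus A'|B)\le u(A)+\exc(B,\tau). \]
This proves \eqref{eq:exc}.
\end{proof}

Let $B^j$ be the set after stage $j$, with $B^0=\emptyset$, and let $E_j=\exc(B^{j-1},\tau_j)$. Let $X_j$ be the expectation of the sum of $\tau_j|U|$ over the iterations of stage $j$, and let $X=\sum_jX_j$. Summing \eqref{eq:gain} and using $L^{11}\xi\le\eta^2$, we get
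\begin{equation}\label{eq:total}
\E[g(B)]\ge(1-2\eta)X-\eta^2\hat M.
\end{equation}
We have $E_1=0$, because $g(x)\le M\le\tau_1$ for all $x$. Averaging \eqref{eq:exc} over the $L^{10}$ iterations of stage $j$, and using the monotonicity of $\exc$, gives $\E[E_{j+1}]\le\E[E_j]+2X_j/L^2+3\xi\hat M$. Therefore
\[ \sum_{j=1}^{J+1}\E[E_j]\le2X/L+3L^2\xi\hat M\le\eta X+\eta^2\hat M. \]

Let $A_0=O$, and let $A_j$ be a maximal subset of $A_{j-1}$ that is feasible for $B^j$. Let $O_j=A_{j-1}\setminus A_j$ for $j\le J$, and let $O_{J+1}=A_J$. These sets partition $O$, and $O_j$ is feasible for $B^{j-1}$. By matroid augmentation, $|O_j|\le|B^j\setminus B^{j-1}|$ for $j\le J$. By submodularity,
\[ g(O|B)\le\sum_{j=1}^{J+1}g(O_j|B^{j-1})\le\sum_{j=1}^J\tau_j|B^j\setminus B^{j-1}|+k\tau_{J+1}+\sum_{j=1}^{J+1}E_j. \]
The first sum on the right has expectation at most $X$, and $k\tau_{J+1}\le\eta^2\hat M$. Thus $\E[g(O|B)]\le(1+\eta)X+2\eta^2\hat M$. The lemma follows from this bound and \eqref{eq:total}.
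\end{proof}

The last step is the usual analysis of continuous Greedy. Together with Lemma~\ref{lem:mainprivacy}, it proves Theorem~\ref{thm:main}.

\begin{lemma}
Algorithm~\ref{alg:main} returns an independent set $S$ with
\[ \E[f(S)]\ge(1-1/e-O(\eta))\,\OPT-O(L^{28}k/\eps). \]
\end{lemma}
\begin{proof}
The output is independent by construction. Condition on a value $\hat M\ge M$, and let $G_i=G(B_1,\dots,B_i)$. In phase $i$, let $O$ be an optimal solution disjoint from $B_i$, which exists because of the twins. With $H=B_1[\eta]\cup\dots\cup B_i[\eta]$, Theorem~\ref{thm:tools}(c) and monotonicity give
\[ G(B_1,\dots,B_{i-1},B_i\cup O)-G_i=\E[f(O[\eta]\,|\,H)]\ge\eta\,\E[f(O|H)]\ge\eta(\OPT-G_i). \]
We apply Lemma~\ref{lem:phase} and replace $\hat G$ by $G$, which costs at most $4\eta^2M$ in expectation. We obtain
\[ \E[G_i-G_{i-1}]\ge\eta(1-3\eta)\,\E[\OPT-G_i]-7\eta^2\hat M. \]
Since $G_0\ge0$, induction gives
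\[ \E[\OPT-G_{1/\eta}]\le\big(1+\eta(1-3\eta)\big)^{-1/\eta}\,\OPT+7\eta\hat M\le(1/e+O(\eta))\,\OPT+7\eta\hat M. \]
The random set that defines $G_{1/\eta}$ contains each $x$ independently, with probability at most $\eta\sum_i\mathbf 1[x\in B_i]$. By monotonicity and Theorem~\ref{thm:tools}(e), rounding returns a set of expected value at least $G_{1/\eta}$. Line~\ref{line:mix} loses at most $\eta\,\OPT$. Finally, $\Pr[\hat M<M]\le e^{-\eps M_0/4}\le\eta$ and $\E[\hat M]\le\OPT+M_0+4/\eps$, and the lemma follows.
\end{proof}

\end{document}
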